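# General hyperplane sections of log canonical and canonical fourfolds in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in characteristic $p\ge13$, a general hyperplane section of a log canonical fourfold which is klt in codimension two is log canonical. We also prove Bertini theorems for canonical and terminal fourfolds when $p\ge7$. The bounds are optimal in the log canonical and canonical cases, and the hypothesis in codimension two cannot be dropped in any characteristic. In higher dimension, the theorems hold in codimension three.

## 1. Introduction

In characteristic zero, singularities of the minimal model program pass to general hyperplane sections. The proof applies Bertini's theorem to a base point free system on a resolution, and this step fails in positive characteristic.

**Question 1.1** ([Sat, Question 1.1]). Let $X\subseteq\mathbb P^N_k$ be a variety over an algebraically closed field of characteristic $p>0$. If $X$ is log canonical (resp. klt, canonical, terminal), is the same true of a general hyperplane section $H$?

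Terminal threefolds have isolated singularities, so the answer for them is yes. Sato and Takagi [ST] treated canonical threefolds, and klt threefolds when $p>5$. Sato [Sat] treated log canonical (lc) and klt threefolds when $p>3$. Among $F$-singularities, the analogue holds for $F$-purity and strong $F$-regularity [SZ] and fails for $F$-rationality [PS]. We take up dimension four.

**Theorem A.** *Let $X\subseteq\mathbb P^N_k$ be a normal quasi-projective fourfold and $H$ a general hyperplane section.*

1. *Suppose $p\ge13$. If $X$ is lc, and klt in codimension two, then $H$ is lc. If $X$ is klt, so is $H$.*
2. *Suppose $p\ge7$. If $X$ is canonical (resp. terminal), so is $H$.*

*For $X$ of any dimension, these conclusions hold at all points of $H$ of codimension at most three.*

**Theorem B** (Section 6). *There exist affine fourfolds $X$ as follows.*

1. *For every $p$: $X$ is lc and $H$ is not lc.*
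2. *For every $p\le11$: $X$ is klt and $H$ is not lc.*
3. *For every $p\le5$: $X$ is canonical and $H$ is not klt.*
4. *For $p=2$: $X$ is terminal and $H$ is not terminal.*

This answers Question 1.1 for fourfolds, except for terminal singularities with $p=3,5$, which we leave open.

As in [Sat], we study the generic hyperplane section under inseparable base change. Theorem A (1) comes from the local result behind the following statement.

**Theorem C.** *Let $X$ be a normal threefold over a field which is finitely generated over a perfect field of characteristic $p\ge13$. Let $x$ be a closed point with separable residue field. If $X$ is lc at $x$ and klt on a punctured neighborhood (resp. klt at $x$), then $X$ is geometrically lc (resp. geometrically klt) at $x$.*

In place of the classification of dual graphs used in [Sat], we analyze the exceptional surfaces of a dlt modification. Their possible bad points are excluded by a bound on the colength of a multiplier ideal. For $p=7,11$ one bad point can survive, and we use the generality of $H$ to control it when $X$ is canonical.

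**Notation.** In Sections 2–4, schemes are essentially of finite type over a perfect field, up to completion, strict henselization and algebraic extension of constants. A bar denotes base change to an algebraic closure. Valuations are divisorial, and $A(v)$ is the log discrepancy, with $A(\lambda v)=\lambda A(v)$. A boundary $B=\sum(1-1/m_D)D$ with $m_D\in\mathbb Z_{\ge1}$ is *standard*. An *orbifold divisor* for $B$ is a $\mathbb Q$-divisor whose coefficient along each prime divisor $D$ lies in $\frac1{m_D}\mathbb Z$. We assume $p\ge7$, except in (P6), Lemma 2.1 and Section 6.

## 2. Preliminaries

### 2.1. Singularities in the MMP

We use the MMP for excellent surfaces [Tan] and the following known results.

**(P1)** Let $C$ be a curve on a normal surface and $B$ a standard boundary not containing it. A coefficient of $\operatorname{Diff}_{C^\nu}(B)$ is standard where $C+B$ is plt, and at least one elsewhere. It is zero exactly where the surface and $C$ are regular and $B$ is absent [Kol, §3.3].

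**(P2)** A regular projective curve of genus at most one is smooth over its field of constants [Sat, §3].

**(P3)** A threefold pair $(Y,G)$ with $G$ reduced is lc near $G$ if and only if $(G^\nu,\operatorname{Diff})$ is lc [BMP+, Corollary 10.1].

**(P4)** Let $X$ be a three-dimensional local lc scheme, klt off its closed point. There is a projective birational morphism $f\colon Y\to X$ whose reduced closed fiber $E$ is a divisor with $\mathbb Q$-Cartier components, such that $(Y,E)$ is dlt and $-\Lambda$ is ample for some effective $\Lambda$ with support $E$. If $X$ is not klt, then $K_Y+E=f^*K_X$ [Kol2, Theorems 1 and 9]. If $X$ is klt, the same construction after tie-breaking gives a prime $E$ with $K_Y+E=f^*K_X+aE$ and $a>0$ (cf. [GNT, Proposition 2.15]).

**(P5)** A klt surface pair with standard boundary is strongly $F$-regular [DW, Theorem 5.1]. Let $(Y,S)$ be a plt threefold pair with $S$ prime and $\mathbb Q$-Cartier. By $F$-adjunction [Das], $S$ is normal and $Y$ is strongly $F$-regular near $S$. Hence $\mathcal O_Y(D)$ is Cohen–Macaulay there for every $\mathbb Q$-Cartier Weil divisor $D$, and
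$$0\to\mathcal O_Y(D-S)\to\mathcal O_Y(D)\to\mathcal O_S(\lfloor D|_S\rfloor)\to0$$
is exact. Here $D|_S$ is an orbifold divisor for $\operatorname{Diff}_S(0)$ (cf. [HW, Proposition 3.1], [Bhu, Lemma 3.5]).

**(P6)** Let $V=\{f=0\}$ be a normal hypersurface germ and $g$ a coordinate. If $(V,c\operatorname{div}g)$ is lc, then for all positive weights, the sum of the weights is at least $\operatorname{wt}f+c\operatorname{wt}g$. The inequality is strict for klt pairs. The toric proof in [Rei, Theorem 4.6] works in any characteristic.

### 2.2. Inseparable base change

Let $(X,\Gamma)$ be a pair with function field $F$, and let $t\notin F^p$ be an element of the ground field. Put
$$\tau(v)=\max_{s\in F}v(t-s^p),\qquad X_e=X[t^{1/p^e}].$$
The maximum exists by finiteness of normalization. Each $v$ extends uniquely to $F(t^{1/p^e})$. Let $A_e(v)$ be its log discrepancy for the crepant pullback of $(X,\Gamma)$ to the normalization of $X_e$.

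**Lemma 2.1.** *Let $v$ have value group $\mathbb Z$.*

1. *We have $A_1(v)=A(v)-(1-1/p)\tau(v)$. The value group is unchanged if $p\mid\tau(v)$. The conductor exponent of $\mathcal O_v[t^{1/p}]$ is divisible by $p-1$, and vanishes exactly when $\tau(v)\le1$.*
2. *Suppose $A(v)\ge\tau(v)$. Then the same inequality holds over $X_e$ for $t^{1/p^e}$. The divisor over $X_e$ corresponding to $v$ has log discrepancy either equal to $A(v)$ or at least one. In the latter case it exceeds one if $A(v)>\tau(v)$.*

*In particular, $X_e$ is normal if $A\ge\tau$ on the prime divisors of $X$.*

*Proof.* (1) Choose $g=t-s^p$ of maximal value $\tau$, so that $\mathcal O_v[t^{1/p}]=\mathcal O_v[z]/(z^p-g)$. If $p\mid\tau$, the normalization is $\mathcal O_v[z/\pi^{\tau/p}]$ for a uniformizer $\pi$, and the conductor exponent is $(p-1)\tau/p$. Otherwise the ramification index is $p$, the value semigroup is generated by $p$ and $\tau$, and the exponent is $(p-1)(\tau-1)$. Both cases give the formula.

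(2) Write $\tau_j$ for the invariant of $t^{1/p^j}$. Taking $p$-th powers shows $\tau_{j+1}\le\tau_j/p$, so $A_j-\tau_j$ is non-decreasing. If $\tau_0=0$, nothing changes. Otherwise take the largest $j<e$ with $\tau_j>0$. Then $A_e=(A_j-\tau_j)+\tau_j/p$, and $\tau_j/p$ is a positive element of the extended value group. ∎

### 2.3. Frobenius splittings

Put
$$\mathcal C_\Gamma=\mathcal Hom\bigl(F_*\mathcal O_X(\lceil(p-1)\Gamma\rceil),\mathcal O_X\bigr)=F_*\mathcal O_X(\lfloor(1-p)(K_X+\Gamma)\rfloor).$$
We call $(X,\Gamma)$ *split* if some section $\varphi$ has $\varphi(1)=1$. For standard $\Gamma$ this is equivalent to global sharp $F$-splitting [KS, Lemma 2.2]. The Cartier operator preserves logarithmic forms, so
$$p\,v(\varphi(h))\ge v(h)-(p-1)A(v)\qquad(h\in F).\tag{2.1}$$
Consequently a splitting also splits $\mathcal O(\lfloor-N\rfloor)\to F_*\mathcal O(\lfloor-pN\rfloor)$ for every orbifold divisor $N$.

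The next lemma is a valuative form of the base change arguments of [SZ].

**Lemma 2.2.** *Let $X=\operatorname{Spec}R$, with $(R,\mathfrak m)$ local. Assume one of the following.*

1. *The pair $(X,\Gamma)$ is split and the residue of $t$ is not a $p$-th power.*
2. *We have $t=x^p+g$ with $x\in R$ and $g\in\mathfrak m$, and $(X,\Gamma+\operatorname{div}g)$ is split.*

*Then $A(v)\ge\tau(v)$ for every $v$ with a center on $X$.*

*Proof.* Put $h=t$ in case 1 and $h=g$ in case 2. We claim that $\varphi\mapsto(\varphi(h^j))_{0\le j<p}$ maps $\mathcal C_\Gamma$ onto $R^{\oplus p}$. Otherwise there is $b=\sum c_j^ph^j$, with some $c_j$ a unit, such that $\varphi(b)\in\mathfrak m$ for all $\varphi$.

In case 1, $b$ is a unit, a contradiction. In case 2, take $\varphi_0$ with $\varphi_0(g^{p-1})=1$ and the least $j$ with $c_j$ a unit. Then $\varphi_0(g^{p-1-j}b)$ is a unit, again a contradiction.

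So some $\varphi$ sends $h^{p-1}$ to $1$ and the lower powers to $0$. It sends $(t-s^p)^{p-1}$ to $1$ for all $s\in F$. Now apply (2.1). ∎

## 3. Lemmata on surfaces

### 3.1. Thresholds and bad points

**Lemma 3.1.** *Let $(s\in S,B)$ be a klt surface germ with $B$ standard. Let $G=\operatorname{div}g$ pass through $s$, with log canonical threshold $c$.*

1. *If $c=1$, then $(S,B+G)$ is split.*
2. *If $5/7<c<1$, then $c=1-1/d$ with $d\in\{4,6\}$, and $dL$ is Cartier for every orbifold divisor $L$.*

*Proof.* (1) By [Kol, Theorem 2.31], either $G$ is regular, or $G$ is nodal and $B=0$. In the nodal case $S$ is Gorenstein and $G$ is $F$-pure, so a splitting of $G$ lifts. In the regular case $S$ is regular and $(B\cdot G)_s\le1$. Since $B$ is standard, $(\lceil(p-1)B\rceil\cdot G)_s\le p-1$, and Fedder's criterion applies.

(2) We may assume that $S$ is strictly henselian. As $c>1/2$, the divisor $G$ is reduced and shares no component with $B$. Thus there is an exceptional lc place $C$. Extract it by $T\to S$, and denote strict transforms by the subscript $T$.

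Since $G_T\cdot C>0$, the curve $C^\nu$ has genus zero and $\operatorname{Diff}(B_T+cG_T)$ has degree two. Its nonzero coefficients lie in $[1/2,1]$, so its points are rational over the constants of $C^\nu$. Put $\varepsilon=1-c<2/7$. Away from $G_T$ the coefficients are $1-1/m$, with $m=\infty$ allowed. On $G_T$ they are $1-1/m+cn/m\le1$, where $n/m$ is the local intersection number of $G_T$ and $C$. Hence $n=1$, the coefficient is $1-\varepsilon/m$, and there are at most two such points.

If there are two, the other coefficients sum to $\varepsilon(1/m_1+1/m_2)<4/7$. They therefore consist of a single $1/2$, and $m_1=m_2=1$, $\varepsilon=1/4$. If there is one, the others sum to $1+\varepsilon/m<9/7$. They are $(1/2,2/3)$ or $(1/2,3/4)$, with $m=1$ and $\varepsilon=1/6$ or $1/4$ respectively.

In each case, with $d=1/\varepsilon$, the divisors $G_T$ and $dL_T$ are Cartier, and $(dL_T-jG_T)\cdot C=0$ for some integer $j$. As $S$ has rational singularities, $dL-jG$ is Cartier. ∎

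Let $(S,B)$ be such a pair over a field $\kappa$, and let $t\in\kappa\setminus\kappa(S)^p$. A closed point $s$ is *bad* for $t$ if $t=x^p+g$ for some $x\in\mathcal O_{S,s}$ and $g\in\mathfrak m_s$ with threshold $c<1$. At every other closed point, a hypothesis of Lemma 2.2 holds, by (P5) and Lemma 3.1.

At a bad point we have $c\le5/6$. Suppose that $\bar S$ is normal. Let $w$ extend a valuation computing $c$, and put $\zeta=t^{1/p}-x$. Since $\zeta^p=g$, Lemma 2.1 gives
$$A_{\bar S,\bar B}(w)\le\Bigl(c-1+\frac1p\Bigr)w(g)<0,\qquad A_{\bar S,\bar B}(w)+w(\zeta)\le\Bigl(c-1+\frac2p\Bigr)w(g).\tag{3.1}$$

### 3.2. A vanishing theorem

The following argument combines methods of [Har] and [Kaw].

**Proposition 3.2.** *Let $(T,\Gamma)$ be a projective klt surface pair over an algebraically closed field, with $\Gamma$ standard and $K_T+\Gamma$ not pseudo-effective. Then $H^1(T,K_T+\lceil N\rceil)=0$ for every ample orbifold divisor $N$.*

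*Proof.* For $M=p^eN$, let $\mathcal B_M$ be the cokernel of $\mathcal O(\lfloor-M\rfloor)\to F_*\mathcal O(\lfloor-pM\rfloor)$. It is torsion-free. By Serre duality and Serre vanishing, it suffices to prove $H^0(\mathcal B_M)=0$ for all $e\ge0$.

Run a $(K_T+\Gamma)$-MMP to a Mori fiber space $T'\to Z$. The pushforward $M'$ is ample. As $(T',\Gamma')$ is locally split, $\mathcal B_{M'}$ is reflexive, so $H^0(\mathcal B_M)\subseteq H^0(\mathcal B_{M'})$.

If $Z$ is a point, the latter space embeds in $H^1(T',\lfloor-M'\rfloor)$. This is zero, because Kawamata–Viehweg vanishing holds on surfaces of del Pezzo type for $p>5$ [ABL, Theorem 1.1].

If $Z$ is a curve, the generic fiber is a log Fano curve with standard boundary supported at separable points. It is split by [Wat, Theorem 4.2]. On it, $\mathcal B_{M'}$ is a summand of $F_*\mathcal O(\lfloor-pM'\rfloor)$, which has no sections. ∎

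### 3.3. Log del Pezzo surfaces

For the rest of Section 3, $S$ is a projective surface and $\kappa=H^0(S,\mathcal O_S)$.

**Lemma 3.3.** *If $\kappa$ is separably closed and $S$ is a regular del Pezzo surface of Picard number one, then $S\cong\mathbb P^2$.*

*Proof.* The singularities of $\bar S$ are rational double points [BT, Theorem 1.6] of type $A_{p^e-1}$ [Sch, Theorem 6.1]. Their ranks sum to $9-K_S^2\le8$. So if $\bar S$ is singular, it has one $A_6$ point and $K_S^2=3$. The unimodular Picard lattice of its resolution would then have a finite-index sublattice of discriminant $21$, which is not a square. ∎

**Proposition 3.4.** *Let $(S,B)$ be klt, with $B$ standard and $-(K_S+B)$ ample. Then $\bar S$ is normal and the components of $B$ are geometrically reduced.*

*Proof.* We may assume that $\kappa$ is separably closed. Choose a klt boundary $\Theta\ge B$ with $K_S+\Theta\equiv0$ [BT, Lemma 2.8]. We also write $\Theta$ for the effective crepant boundary on any surface dominated by the minimal resolution $\tilde S$.

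Call a curve on $\tilde S$ *wild* if $\tilde S$ is not smooth at its generic point, or if it is geometrically non-reduced and has coefficient at least $1/2$ in $\Theta$. It suffices to exclude wild curves.

We have $H^1(\mathcal O_{\tilde S})=0$ by [BT, Theorem 1.7], and Mori conic bundles over $\kappa$ are smooth [BT, Proposition 2.18]. With Lemma 3.3, this shows that $\tilde S$ dominates $\mathbb P^2$ or some $\mathbb F_n$. Performing the blow-ups at rational points first, we obtain $\tilde S\to V$ with $V$ smooth and all centers on $V$ non-rational. Either $V=\mathbb P^2$, or $V\to\mathbb F_n\to\mathbb P^1$.

Suppose that $C\cong\mathbb P^1_{\kappa'}$ lies on one of these regular surfaces and $C^2\le0$. Write $\Theta=\theta C+\Theta'$. Adjunction gives $\deg_{\kappa'}\Theta'|_C\le2$. Hence the local intersection multiplicity satisfies
$$(\Theta'\cdot C)_P\le2/7\quad\text{if }\kappa(P)\ne\kappa'.\tag{3.2}$$

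*Step 1: $V$ has no wild curve.* A geometrically non-reduced plane curve or horizontal curve has degree at least $p$, so its coefficient is at most $3/7$. A geometrically non-reduced vertical curve is a fiber over a non-rational point. Its coefficient is at most $2/7$, by (3.2) for a minimal section of $\mathbb F_n$.

*Step 2: the first wild curve.* Suppose there is a wild curve, with center $P\in V$ of degree $q\ge7$. Blow up its successive centers, and let $E$ be the first wild curve that appears. At each center $\Theta$ has multiplicity at least one. The earlier exceptional curves have coefficient less than $1/2$, so by (3.2) all centers have residue field $\kappa(P)$. Likewise, if $P$ lies over a non-rational point of $\mathbb P^1$, it has the same residue field as that point.

Thus $\kappa(P)/\kappa$ is simple, except possibly when $V=\mathbb P^2$. Suppose for now that it is simple. There are parameters $g=x^q-\alpha$ and $u$ at $P$, with $\alpha\in\kappa\setminus\kappa^p$ and $\{u=0\}$ smooth. In the ruled case, we arrange that the fiber component through $P$ is $\{u=0\}$ over a rational point and $\{g=0\}$ otherwise.

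A divisor with $\operatorname{ord}g=2$ is wild, by Lemma 2.1 applied to $\alpha$. A monomial divisor with $\operatorname{ord}g=1$ lies generically in the smooth locus, as the chart $u=g^ju'$ shows. Hence, after changing $u$, the divisor $E$ is monomial in $(g,u)$ with weights $(m,mr)$, where $m\in\{1,2\}$. Its coefficient in $\Theta$ is at least $1-m/2$.

If $P$ lies on a fiber component $C$ over a rational point, then $(V,C+\Theta'+\frac57\operatorname{div}g)$ is lc at $P$, by (3.2) and inversion of adjunction. This gives $A_\Theta(E)\ge5m/7$, a contradiction.

*Step 3: a surface of Picard number two.* We may now assume $V=\mathbb P^2$ or $\mathbb F_n$. Extract $E$ alone, and in the ruled case contract the strict transform of $\{g=0\}$. Call the result $S'$, and put $K'=K_{S'}+(1-m/2)E$. On the weighted blow-up, $(mE)^2=-q/r$. This gives
$$K'^2=9-q\frac{(r+1/2)^2}{r}\le9-2q\qquad\text{or}\qquad K'^2=8-2q,$$
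respectively. If $\kappa(P)/\kappa$ is not simple, let $S'$ instead be the blow-up of $P$, let $E$ be its exceptional curve, and put $K'=K_{S'}$. Then $K'^2\le9-49$.

In every case $-K'$ is numerically equivalent to an effective divisor which is at most $\Theta$. A curve of degree $\delta$ in $\mathbb P^2$ (resp. over $\mathbb P^1$) has class $-\frac\delta3K'+\beta E$ (resp. $-\frac\delta2K'+\beta E$). So some component $C$ of $\Theta$ has $\delta>0$ and $\beta\le0$. It meets $E$, and $C^2\le-\frac59\delta^2$. Its coefficient $\theta<1$ is at most $3/\delta$. With $h=h^0(\mathcal O_{C^\nu})$, adjunction gives
$$-2h\le(K'+C)\cdot C\le(1-\theta)C^2<0.$$
If $h>1$, then $\delta\ge h\ge7$ and $2\delta\ge\frac47\cdot\frac59\delta^2$, which is false.

So $C^\nu\cong\mathbb P^1_\kappa$, and in particular $\kappa(P)/\kappa$ is simple. The different has degree less than two, while points over $C\cap E$ have degree at least seven. By (P1), $m=2$ and both $C$ and $S'$ are regular at these points. There $C$ is a smooth Cartier divisor, so $S'$ is smooth at a point of $E$. This contradicts $m=2$. ∎

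Part (1) of the next theorem also follows from [Bhu].

**Theorem 3.5.** *Let $(S,B)$ be as in Proposition 3.4, and let $L$ be a nef orbifold divisor.*

1. *$H^1(S,\lfloor L\rfloor)=0$.*
2. *Suppose $s$ is bad for $t\in\kappa\setminus\kappa^p$, with threshold $c$. Then $p\le11$ and $c=1-1/d$ with $d\in\{4,6\}$. The pair $(\bar S,\bar B)$ has exactly one non-klt point, and it is the only point over $s$. Moreover $dL$ is Cartier at $s$, and $\mathcal O_S(\lfloor dL\rfloor)$ is globally generated at $s$.*

*Proof.* Let $\mathcal J(L)$ be the multiplier sheaf on $\bar S$, consisting locally of the functions $h$ with $w(h)+w(\bar L)+A_{\bar S,\bar B}(w)>0$ for all $w$. By Proposition 3.4, it has finite colength in $\mathcal O(\lfloor\bar L\rfloor)$.

Take a dlt modification $\pi\colon T\to\bar S$. Subtract a small exceptional divisor from $\pi^*(\bar L-K_{\bar S}-\bar B)$ to get an ample divisor $N$. Then $\mathcal J(L)=\pi_*\mathcal O_T(K_T+\lceil N\rceil)$. Apply Proposition 3.2 to $\Gamma=\pi_*^{-1}\bar B+(1-1/m)\operatorname{Exc}(\pi)$, with $m$ sufficiently divisible. We get $H^1(\mathcal J(L))=0$, which implies (1).

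For $L=0$, the vanishing shows that $\mathcal J(0)$ has colength at most one. By (3.1), every point over a bad point $s$ is non-klt. So there is only one, and $\mathcal J(0)$ is its maximal ideal. Then $\zeta\in\mathcal J(0)$, and (3.1) gives $c>1-2/p\ge5/7$. Lemma 3.1 gives $d$, and $c\le5/6$ gives $p\le11$. Finally, $H^1(\mathcal J(dL))=0$ gives generation at $s$. ∎

### 3.4. Log Calabi–Yau surfaces

**Theorem 3.6.** *Let $p\ge13$, and let $(S,B)$ be dlt with $B$ reduced and $K_S+B\sim0$. Then $(\bar S,\bar B)$ is dlt.*

*Proof.* The pair is SNC near $B$ and canonical elsewhere. We may assume that $\kappa$ is separably closed and $S$ is regular. Let $\nu\colon\Sigma\to S$ be the normalization of $\bar S_{\rm red}$, and let $T$ be the minimal resolution of $\Sigma$.

**Case 1: $B\ne0$.** By Lemma 3.3, $S$ dominates $\mathbb P^2$ or a conic bundle over a curve $Z$. In the latter case, some component of $B$ has degree at most two over $Z$, and it has genus at most one. Thus $\gamma=h^1(\mathcal O_S)\le1$, the curve $Z$ is smooth, and $H^1(\mathcal O_S)\to H^1(\mathcal O_B)$ is injective. Since $\omega_B\cong\mathcal O_B$, we get $h^0(\mathcal O_B)=h^1(\mathcal O_B)=1+\gamma\le2$.

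So each connected component of $B$ has constants $\kappa$. It is either a smooth curve of genus one or a cycle of curves of genus zero. In a cycle, each node is rational over the constants of both branches, so all these fields equal $\kappa$. Hence $(S,B)$ is geometrically SNC near $B$.

The crepant boundary on $T$ is $\bar B+Z'$, where $Z'\ge0$ is disjoint from $\bar B$. As $h^0(\mathcal O_{\bar B+Z'})\le1+h^1(\omega_T)=1+\gamma$, we have $Z'=0$, as required.

**Case 2: $B=0$.** We first make an observation. No ruling of $T$ contracts all curves exceptional over $\Sigma$. Indeed, $\nu$ is a universal homeomorphism, so such a ruling would induce a genus one fibration on $S$ with geometrically rational generic fiber, contrary to (P2). These exceptional curves are rational, being purely inseparable covers of curves over regular points of $S$. Therefore $T$ is rational whenever it is ruled.

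Let $\kappa'\subseteq\kappa^{1/p}$ be maximal with $S_{\kappa'}$ reduced. Let $W\subset S$ be the divisor along which $S_{\kappa'}$ is not normal. We claim that $W$ is negative definite.

Suppose $W\ne0$. Pass from $S$ to $\Sigma$ through $\kappa'$, adjoining one $p$-th root of a constant at a time and normalizing. Lemma 2.1 gives $K_\Sigma+\Delta\sim0$, with $\Delta>0$ divisible by $p-1$. In particular $T$ is rational.

For a component $D$ of $W$, write $\nu^*D=e\tilde D$, and let $1+ex$ be the coefficient of $\tilde D$ in $\Delta$. Over $\kappa'$ the ramification index is at most $p$ and the coefficient is at least $p-1$. Later steps only lower log discrepancies, so
$$x\ge1-2/p.\tag{3.3}$$
We compute intersection numbers after pulling back to $\Sigma$. This divides them by a power of $p$, so the form on $\operatorname{Pic}S$ is still even.

*(a) No component of $W$ has $D^2>0$.* Otherwise $\nu^*D\cdot\tilde D\ge2$, so $(K_\Sigma+\tilde D)\cdot\tilde D\le-2+4/p$. By (P1), $\Sigma$ is smooth along $\tilde D$. Then $\tilde D^2\ge1$ and $(K_\Sigma+\tilde D)\cdot\tilde D\le-(p-2)$, which is impossible.

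*(b) Intersections of negative components.* Let $D,D'$ be two that meet. Write $D^2=-2h$, $D'^2=-2h'$ and $D\cdot D'=jh'$. Here $h\le h'$ are powers of $p$, $j$ is an integer, $e\le h$ and $e'\le h'$. We show that $h=h'$ and $j\le2$.

The divisor $K_\Sigma+\tilde D+\tilde D'$ has degree at least $-1$ on both curves. Hence
$$jx'h'/h-2x\le1,\qquad jx-2x'\le1.$$
If $h<h'$, then $px'\le4x'+3$, contrary to (3.3). So $h=h'$ and $(j-2)(x+x')\le2$, whence $j\le3$.

Suppose $j=3$. Then $x\le2$, so $e>1$ and $h\ge p$. The pullback $M$ of $D+D'$ to $T$ is nef, with $M^2=2h$ and $-K_T\cdot M\ge(1-2/p)M^2$. Contract $M$-trivial $(-1)$-curves as long as possible. On the resulting surface,
$$(K+M)^2\le9-(1-4/p)M^2<0.$$
So there is a $(K+M)$-negative extremal ray, and it is not birational. As $M^2>4$, the surface is some $\mathbb F_n$ and $M$ has degree one on a fiber. Then $\Delta\cdot M=M^2+2\equiv4\pmod{p-1}$, a contradiction.

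*(c) Configurations of square zero.* Suppose $W$ is not negative definite. By (a) and (b), it contains a curve of square zero or an extended Dynkin diagram. So it supports a connected nef divisor $M$ with $M^2=0$ and a component $D$ of multiplicity one.

If $K_T\cdot M<0$, Riemann–Roch gives a ruling of the kind excluded above. Thus $K_T\cdot M=0$. The crepant boundary on $T$ is effective and anticanonical, hence connected. It is therefore supported on the pullback of $M$.

Contract $(-1)$-curves in this support to reach a surface $T_0$ on which it is a Kodaira configuration, with primitive divisor $F_0$. Both $M$ and the boundary become positive integer multiples of $F_0$. Since $K_{T_0}^2=0$, the surface $T_0$ contains a $(-1)$-curve, so the boundary equals $F_0$. The threshold of a Kodaira configuration is at least $1/6$. For $w=\operatorname{ord}_{\tilde D}$ we obtain
$$ex=w(F_0)-A_{T_0}(w)\le\tfrac56w(M)=\tfrac56e.$$
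This contradicts (3.3), since $p\ge13$. The claim follows.

Contract $W$ crepantly to get a canonical surface $S^c$. Then $S^c_{\kappa'}$ is normal with constants $\kappa'$. Maximality forces $\kappa'=\kappa^{1/p}$, so $S^c$ is geometrically normal.

Suppose $S^c$ had a bad point for some $t$. Then $T$ would be rational. The multiplier ideal of $\bar S^c$, which is the direct image of $\omega_T$, would have $H^1=0$ and hence colength at most one. This contradicts (3.1), because $c\le5/6<1-2/p$.

So $A\ge\tau$ for every $t\in\kappa\setminus\kappa^p$. By Lemma 2.1, $S_{\kappa(t^{1/p})}$ is normal and canonical. Iterating proves the theorem. ∎

**Corollary 3.7.** *In Theorem 3.6, $H^1(S,K_S+\lceil N\rceil)=0$ for every ample $\mathbb Q$-divisor $N$ with fractional part supported on $B$.*

*Proof.* We may assume that $\kappa$ is algebraically closed. If $B\ne0$, apply Proposition 3.2 to $(1-1/m)B$. The assertion is classical for abelian surfaces. Otherwise the minimal resolution $T$ is a K3 surface, with exceptional divisor $D$. By [Har, Corollary 3.8], it suffices to lift $(T,D)$ to $W_2(\kappa)$, as in [Kaw].

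The obstruction space is dual to $H^0(\Omega^1_T(\log D))$, which is the space of relations among the classes of the $D_i$ in $H^1(\Omega_T^1)$. A relation lies in the radical of the intersection form modulo $p$. As $D$ has at most $21$ components, this radical is zero or is spanned by $\sum iD_i$ on a single $A_{p-1}$-chain. That class has square $-p(p-1)$, so it is not divisible by $p$. Finally, $\operatorname{Pic}(T)/p\to H^1(\Omega_T^1)$ is injective [Ogu, Corollary 1.4]. ∎

## 4. Geometrically log canonical and geometrically canonical singularities

In this section $(R,\mathfrak m,\kappa)$ is a three-dimensional normal local ring, and $t\in R$ has residue outside $\kappa^p$. We put $R_e=R[t^{1/p^e}]$.

### 4.1. Klt singularities

Suppose $R$ is klt, and take $Y$, $E$ and $a$ as in (P4). Then $(S,B)=(E,\operatorname{Diff}_E(0))$ satisfies the hypotheses of Theorem 3.5, and $L=-E|_S$ is an ample orbifold divisor.

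**Proposition 4.1.** *The maps $H^0(Y,-jE)\to H^0(S,\lfloor jL\rfloor)$ are surjective for $j\ge0$. In particular $H^0(\mathcal O_S)=\kappa$. If the center of $v$ on $Y$ is not a bad point of $S$, then*
$$A_R(v)\ge\tau(v)+a\,v(E).$$

*Proof.* By (P5), Theorem 3.5 (1) and descending induction, $H^1(Y,-jE)=0$ for $j\ge0$. This gives the surjectivity.

There is at most one bad point, so the center of $v$ specializes to a closed point which is not bad. A hypothesis of Lemma 2.2 holds there for $(S,B)$. By (P5) for $D=(1-p)(K_Y+E)$, the restriction $\mathcal C_E\to\mathcal C_B$ is surjective. Thus the same hypothesis holds for $(Y,E)$, and $A_{Y,E}(v)\ge\tau(v)$. ∎

### 4.2. Log canonical singularities

**Theorem 4.2.** *Suppose $p\ge13$ and that $R$ is lc, and klt off $\mathfrak m$. Then $A_R(v)\ge\tau(v)$ for every $v$ with a center on $\operatorname{Spec}R$.*

*Proof.* The klt case follows from Proposition 4.1 and Theorem 3.5 (2). Assume that $R$ is not klt.

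*Step 1: reduction to index one.* Let $R'$ be the localization of $\bigoplus_{i\in\mathbb Z}R(iK_R)$ at its largest proper homogeneous ideal. It is normal of dimension three, $K_{R'}\sim0$, and its residue field is purely transcendental over $\kappa$.

Take a log resolution $\pi\colon W\to\operatorname{Spec}R$ on which $v$ appears. The scheme $\operatorname{Spec}_W\bigoplus_i\mathcal O_W(\lfloor i\pi^*K_R\rfloor)$ is toroidal. It is log smooth over $W$, being locally given by a split inclusion of lattices $M\subset M\oplus\mathbb Z$, so the log canonical divisor pulls back. Hence $R'$ is lc and is klt exactly off its closed point. Moreover, $v$ has an extension with the same log discrepancy. Since $\tau$ can only increase under extension, we may replace $R$ by $R'$.

Take $Y$, $E=\sum E_i$ and $\Lambda$ as in (P4). As $K_Y+E\sim0$, each $(E_i,B_i)$ with $B_i=(E-E_i)|_{E_i}$ satisfies Theorem 3.6 over $\kappa_i=H^0(\mathcal O_{E_i})$.

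*Step 2: $H^0(\mathcal O_E)=\kappa$.* We use a filtration as in [BK]. Perturb $\Lambda$ so that its coefficients are linearly independent over $\mathbb Q$. As $\lambda>0$ grows, $\lceil\lambda\Lambda\rceil$ starts at $E$ and increases by one component at a time.

By (P5), the successive quotients of the sheaves $\mathcal O_Y(-\lceil\lambda\Lambda\rceil)$ are $\mathcal O_{E_i}(\lfloor N\rfloor)$. Here $N=-\lambda\Lambda|_{E_i}$ is ample, and its fractional part has support exactly $B_i$. Thus $\lfloor N\rfloor\sim K_{E_i}+\lceil N\rceil$. Its $H^1$ vanishes by Corollary 3.7, applied to a nearby rational divisor. The theorem on formal functions gives $H^1(Y,-E)=0$, as needed.

*Step 3: $t\notin\kappa_i^p$ for every $i$.* By (P5), $E$ is Cohen–Macaulay, and it is SNC in codimension one. If $t$ had a $p$-th root in every $\kappa_i$, these roots would glue, contradicting Step 2. So $t\notin\kappa_i^p$ for some $i$. The components of $B_i$ are geometrically reduced over $\kappa_i$, so $t$ is not a $p$-th power on them. Hence $t\notin\kappa_j^p$ whenever $E_j$ meets $E_i$. We conclude because $E$ is connected.

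*Step 4.* A hypothesis of Lemma 2.2 holds at every closed point of $(E_i,B_i)$. Off $B_i$ there are no bad points, by Theorem 3.6 and (3.1). Along $B_i$ the pair is geometrically SNC. If $t=x^p+g$ at such a point, then $B_i$ is smooth there and $g|_{B_i}$ is a uniformizer, so $B_i+\operatorname{div}g$ is SNC. The splittings lift to $(Y,E)$ by (P5), and Lemma 2.2 applies. ∎

*Proof of Theorem C.* By Theorem 4.2 and Lemma 2.1, the hypotheses are preserved when we adjoin a $p$-th root to the ground field. They are also preserved by finite separable extensions. ∎

### 4.3. Canonical singularities

Let $X\subseteq\mathbb A^N_k$ be a normal variety over an algebraically closed field, with coordinates $x_i$. Let $C\subset X$ be a subvariety of codimension three and positive dimension. With indeterminates $a_i$, put
$$k'=\overline{k(a_1,\dots,a_N)},\qquad R=\mathcal O_{X_{k'},C_{k'}},\qquad t=\sum a_ix_i.\tag{4.1}$$
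The residue of $t$ is not a $p$-th power, because $\sum a_i\,dx_i|_C\ne0$.

**Theorem 4.3.** *Suppose $p\ge7$ and that $X$ is canonical (resp. terminal). For $e\gg0$, every divisor centered at the closed point of $\operatorname{Spec}R_e$ has log discrepancy at least (resp. greater than) one.*

*Proof.* Construct $Y$ over $\mathcal O_{X,C}$ and extend it to $k'$. We have $a\ge1$ (resp. $a>1$). By Proposition 4.1 and Lemma 2.1, $Y_e$ is normal, and only divisors centered over a bad point $s$ remain to be treated.

We will find a function $\zeta$ on $Y_e$, vanishing over $s$, such that $(Y_e,\operatorname{div}\zeta)$ is lc there. This suffices, because such a divisor $w$ then satisfies
$$A_{R_e}(w)=A_{Y_e}(w)+(a-1)w(E)\ge w(\zeta)+(a-1)w(E).$$

*Step 1: the generic equation.* By the uniqueness in Theorem 3.5, $s$ comes from a closed point of the model over $k$. Let $(O,\mathfrak n,\kappa_0)$ be the local ring of that model there. Let $q\ge p$ be the largest power of $p$ such that the residues of all $x_i$ are $q$-th powers. Write $x_i=\xi_i^q+g_i$ with $\xi_i\in O$ and $g_i\in\mathfrak n$. Then
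$$t=x^q+g,\qquad x=\sum a_i^{1/q}\xi_i,\qquad g=\sum a_ig_i,$$
and the residue of $x$ is not a $p$-th power. We take $\zeta=t^{1/q}-x$.

If $g$ has threshold one on $(S,B)$, the proof of Proposition 4.1 applies at $s$. Otherwise its threshold is $c=1-1/d$ with $d\in\{4,6\}$. By Theorem 3.5 and Proposition 4.1, some polynomial $\ell\in k[x_1,\dots,x_N]$ has divisor $dE$ near $s$. Modulo the $g_i$, it equals $\ell(\xi_1^q,\dots,\xi_N^q)$, which is a $q$-th power. Therefore
$$\ell\in(g_1,\dots,g_N)+\mathfrak n^7.\tag{4.2}$$

By Lemma 3.1 and (P5), $dE$ and $dK_Y$ are Cartier at $s$. Take the tame cover $O'$ of $O$ associated with the subgroup which $E$ and $K_Y$ generate in the class group. It is local, has residue field $\kappa_0$, and is Gorenstein by (P5). On it $E=\operatorname{div}u$, and $\ell$ is a unit times $u^d$. The surface $O'/u$ is regular or a rational double point, and $g$ has threshold $c$ on it. It suffices to prove log canonicity on this cover.

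*Step 2: a normal form.* Let $\hat O$ be the completion of $O'\otimes_kk(a_1,\dots,a_N)$ at the extended maximal ideal. It has coefficient field $\kappa_1=\kappa_0(a_1,\dots,a_N)$. If $\hat O/u$ is singular, then $g$ is not in the square of its maximal ideal, since $c>1/2$. So in all cases
$$\hat O=\kappa_1[[u,y,z,g]]/(f_0(u,y,z)-gh)$$
for some power series $h$.

We apply (P6) on $\{u=0\}$, with weights on $(y,z,g)$ and $1-c\le1/4$. Weights $(1,1,3)$ show that $f_0(0,y,z)$ has order at most two. It is neither smooth nor a node, as $c<1$. So we can write $f_0=\epsilon z^2-P(u,y)$, with $\epsilon$ a unit and $n=\operatorname{ord}P(0,y)\ge3$. Weights $(2,5,10)$ give $n\le4$. By Weierstrass preparation we may assume
$$P=y^n+\alpha_2(u)y^{n-2}+\dots+\alpha_n(u).$$
Further weights give two more facts.

- If $n=4$, then $d=4$ and $h$ is a unit, by the weights $(1,2,4)$ and $(1,2,3)$.
- If $n=3$ and $h$ is not a unit, then $d=4$ and $h$ contains the monomial $y$, by the weights $(2,3,4)$ and $(2,3,3)$.

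*Step 3: differentiating the hyperplane.* The derivation $\partial/\partial a_i$ of $\hat O$ kills $u$ and sends $g$ to $g_i$. Let $P_i$ be obtained by applying it to the coefficients of $P$. Differentiating $\epsilon z^2-P=gh$ gives $hg_i\in(g,z,P_y,P_i)$. Put $h_0=h|_{z=g=0}$. Then (4.2) gives
$$h_0u^d\in I:=(P,P_y,P_1,\dots,P_N)+(u,y)^7\subset\kappa_1[[u,y]].\tag{4.3}$$

Let $\rho=\min_j\operatorname{ord}(\alpha_j)/j$, and let $P^\circ$ be the initial form of $P$ for the weights $(1,\rho)$ on $(u,y)$. We claim that $(n-2)\rho\le2$ and that $P^\circ(1,y)$ has no root of multiplicity three or more. Its roots sum to zero and are not all zero. If $\rho\notin\mathbb Z$, they are permuted by a nontrivial root of unity. So the claim can fail only in the following two cases.

Suppose $n=3$ and $\rho>2$. Then $I\subseteq(3y^2+\alpha_2,u^5y,u^7)$. The quotient by the latter ideal has basis $1,\dots,u^6,y,\dots,u^4y$. By Step 2, $h_0u^d$ is nonzero in it, contradicting (4.3).

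Suppose $n=4$, and either $\rho>1$, or $\rho=1$ and there is a triple root. Such a root lies in $\kappa_1$. After shifting $y$ by a multiple of $u$, we have $P\in(uy^3,y^4)+(u,y)^5$, and (4.3) holds in the new coordinates. The series $P_y$ has order three, with initial form divisible by $y^2$. So every element of $I$ of order four has initial form divisible by $y^2$. This contradicts $u^4\in I$.

*Step 4.* The divisor $\operatorname{div}\zeta$ is obtained from $\{g=0\}$ by extending to $k'$ and adjoining a $p$-power root of $x$. As the residue of $x$ is not a $p$-th power, $u,y,z$ remain parameters of the ambient regular ring, and the initial form is unchanged.

After completing the square, $\operatorname{div}\zeta$ is therefore a double cover of a regular surface, branched along a curve $Q$ with initial form $P^\circ$. For the boundary $\frac12Q$, the $(1,\rho)$-weighted blow-up has log discrepancy $1+\rho-n\rho/2\ge0$. The strict transform of $Q$ meets the exceptional curve with multiplicities at most two. So this surface pair is lc. Hence the normalization of $\operatorname{div}\zeta$, with its conductor, is lc, and (P3) completes the proof. ∎

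## 5. Bertini type theorems for fourfolds

*Proof of Theorem A.* Let $X$ have any dimension. We may work in an affine chart. The section $H$ is normal by Seidenberg's theorem and $\mathbb Q$-Gorenstein by adjunction.

At each singular point of codimension two, $X$ is klt. By [Sat, Proposition 4.4], after an étale base change, the exceptional curves of the minimal resolution and their intersections are smooth over the residue field. So there is an open set $U$, with complement of codimension at least three, with two properties. Its singular locus $Z$ is smooth, and étale locally it has a log resolution whose exceptional strata are smooth over $Z$.

A general $H$ is transverse to $Z$ and to $U\setminus Z$. The resolution therefore restricts to a log resolution of $H\cap U$ with the same discrepancies. This proves the theorem on $U$, and the same argument applies to the geometric generic section.

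The remaining points of codimension at most three in $H$ are generic points of $H\cap C$, where $C$ is a positive-dimensional component of $X\setminus U$ of codimension three. Take $R$ and $t$ as in (4.1). The corresponding local rings of the geometric generic section are localizations of $R\otimes_{k'(t)}\overline{k'(t)}$.

Every divisor over these rings is defined over a finite extension of $k'(t)$, and separable extensions do not change discrepancies. So it suffices to consider $R_e$ for $e\gg0$. The required property follows from Theorem 4.2 and Lemma 2.1 in case (1), and from Theorem 4.3 in case (2).

Finally, these three-dimensional local rings have log resolutions [CP]. Spread them out over the space of hyperplanes, as in [Sat, Proposition 5.1]. The strata become smooth over the base, so the discrepancies are the same for a general closed member. ∎

## 6. Counterexamples

The following four examples prove Theorem B. The first is inspired by the cones over wild elliptic fibrations in [ABP].

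**Example 6.1** (lc, every $p$). Let $n\ge2$ be prime to $p$. Let $\Gamma=\mathbb Z/p\times\mu_n$ act on an ordinary elliptic curve $J$ freely by translations, and on $\mathbb A^2$ by
$$(u,w)\mapsto(u+iw^n,\eta w).$$
The invariants on $\mathbb A^2$ are generated by $u^p-uw^{n(p-1)}$ and $w^n$. Let $Z$ be the cone over $J$ for an ample linearized bundle, and put $X=(Z\times\mathbb A^2)/\Gamma$.

Blowing up the vertex of $Z$ makes the action free. This gives a resolution $f\colon Y\to X$ with smooth exceptional divisor $E$ and $K_Y+E=f^*K_X$. Thus $X$ is lc.

A general $H$ cuts out a reduced curve in $\{\text{vertex}\}\times\mathbb A^2$ which meets $\{w=0\}$. At an intersection point its equation lies in $((u-u_0)^p,w^n)$, so it is neither smooth nor nodal. The threefold $f^*H$ is normal. Its crepant boundary $E|_{f^*H}$ is étale locally the product of this curve with $J$. Hence $H$ is not lc.

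For the next two examples, let $q$ be a power of $p$ and assume $p\nmid ab$. Put
$$V=\{z^a+y^b+x^q+sw^q=0\}\subset\mathbb A^4\times\mathbb G_m,\qquad\text{where }\ \frac1a+\frac1b+\frac2q>1.$$
It is singular only along the $s$-axis. Every face of the Newton polyhedron in $z,y,x,w$ defines a smooth hypersurface in the torus, as one sees by differentiating in $z$, $y$ or $s$. A toric resolution and the displayed inequality show that $V$ is klt. Being Gorenstein, it is canonical.

A hypersurface transverse to the axis is formally given by $s=s_0+\psi(z,y,x,w)$. With $x'=x+s_0^{1/q}w$, its intersection with $V$ is
$$z^a+y^b+x'^q+\psi w^q=0.\tag{6.1}$$

**Example 6.2** (klt, $p\le11$). Take $q=p$, and take $(a,b)=(5,5),(4,4),(3,3),(2,3),(2,3)$ for $p=2,3,5,7,11$ respectively. Then $1/a+1/b+1/p+1/M<1$ for a large integer $M$.

Let $X=V/\mu_n$, with weights $(bp,ap,ab,ab)$ on $(z,y,x,w)$ and $n$ a sufficiently large prime. Then $X$ is klt. By invariance, the preimage of $H$ has the form (6.1) with $\psi\in(z,y,x,w)^M$. By (P6) with weights $(1/a,1/b,1/p,1/M)$ on $(z,y,x',w)$, it is not lc. The cover is tame and étale in codimension one, so $H$ is not lc.

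**Example 6.3** (canonical, $p\le5$). Take $X=V$ with the data below. In each row, the weight of (6.1) is at least the sum of the weights. So $H$ is not klt, by (P6).

| $p$ | $(a,b,q)$ | weights of $(z,y,x',w)$ | weight of (6.1) |
|---|---|---|---|
| 2 | $(3,5,4)$ | $(20,12,15,12)$ | 60 |
| 3 | $(5,5,3)$ | $(3,3,5,4)$ | 15 |
| 5 | $(2,8,5)$ | $(20,5,8,7)$ | 40 |

**Example 6.4** (terminal, $p=2$). In the spirit of the quotients in [Pos], let $X$ be the quotient of $\mathbb A^4$ by
$$\partial=x^4\partial_x+y^4\partial_y+z^2\partial_z+x^2y^2\partial_s,\qquad\partial^2=0.$$
It is smooth off the image $C$ of the $s$-axis. For a divisor $v$ over $\mathbb A^4$ centered in the axis, the Rudakov–Shafarevich formula gives
$$A_X(v)=A_{\mathbb A^4}(v)-\min_h\bigl(v(\partial h)-v(h)\bigr)\ge v(xyz)-v(z)\ge2.$$
Normalizing $v$ on $X$ divides this by at most two. If $A_X(v)=2$, then $v$ is monomial with $v(x)=v(y)=1$. The invariant $x^4y+xy^4$ then has odd value, so no division occurs. Thus $X$ is terminal.

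The valuation $v$ with weights $(1,1,3)$ on $(x,y,z)$ has $A_X(v)=2$. Take $R$ and $t$ as in (4.1). The weight four part of $\partial t=0$ shows that $t=\theta(s)^2$ modulo terms of weight at least two. Since $s+y^2/x$ is invariant, $\tau(v)\ge2$. By Lemma 2.1, $R_1$ is not terminal. Hence neither is the geometric generic section [BT, Proposition 2.3]. By the spreading out in Section 5, neither is $H$.
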